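\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{ftheo}[prop]{Factorization Theorem}
\newtheorem{ctheo}[prop]{Cancellation Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conv}[prop]{Convention}
\newtheorem{nconv}[prop]{Naive Converse}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\un}[1]{\underline{#1}}
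\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\im}{im}

\title{A Converse of the Additivity Theorem for $E_n$ Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tensor product $\cP\otimes\cQ$ of two $\infty$-operads encodes a $\cP$-structure and a $\cQ$-structure which interchange up to coherent homotopy. The additivity theorem says that $E_k\otimes E_l\simeq E_{k+l}$. One might expect that these are the only factorizations of the little cubes operads, and that $\cP\otimes E_1\simeq E_{k+1}$ forces $\cP\simeq E_k$.

We show that both statements are false up to homotopy and true in integral homology. The tensor product of two reduced $\infty$-operads has the homology operad of $E_n$ if and only if the factors have the homology operads of $E_k$ and $E_l$ with $k+l=n$. No finiteness or connectivity is assumed. On the other hand, tensoring with an operad that has a binary operation turns every acyclic map into an equivalence, and tensoring with $E_2$ inverts exactly the homology equivalences. It follows that for each $k\ge1$ there are infinitely many $\cP$ with $\cP\otimes E_1\simeq E_{k+1}$. We also determine all factorizations of $E_n$ of maximal length, and so all factorizations of $E_1$ and $E_2$.
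\end{abstract}

\section{Introduction}\label{s1}

An algebraic structure decomposes if it amounts to a pair of simpler structures, each acting by homomorphisms of the other. For structures encoded by operads, this means that the operad is a tensor product in the sense of Boardman and Vogt \cite{BV}. In homotopy theory one uses the derived form of this product, which is Lurie's tensor product of $\infty$-operads \cite{HA}.

The basic decomposition is given by the additivity theorem
$$E_k\otimes E_l\simeq E_{k+l}.$$
It was proved for the strict tensor product by Dunn \cite{Dunn}, in a homotopy invariant form by Fiedorowicz and Vogt \cite{FV}, and for $\infty$-operads by Lurie \cite{HA}. It is the reason why $E_n$ algebras can be studied one direction at a time.

This paper is about the opposite direction. The \emph{factorization problem} asks what can be said about $\cP$ and $\cQ$ if $\cP\otimes\cQ\simeq E_n$. The \emph{cancellation problem} asks how much of $\cP$ is determined by $\cP\otimes E_l$. We work with reduced operads, whose spaces of nullary and unary operations are contractible. Call such an operad a \emph{homology $E_k$ operad} if its integral homology is isomorphic to that of $E_k$ as an operad of graded coalgebras. Our main result is

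\medskip\noindent
\textbf{Factorization Theorem:} Let $0\le n<\infty$. Then $\cP\otimes\cQ$ is a homology $E_n$ operad if and only if $\cP$ is a homology $E_k$ operad and $\cQ$ is a homology $E_l$ operad for some $k,l$ with $k+l=n$.
\medskip

So if two interchanging structures together form an $E_n$ structure, then each of them has, in every arity, the homology of the configuration spaces of a Euclidean space, with the usual compositions. The second result shows that the word ``homology'' cannot be removed.

\medskip\noindent
\textbf{Cancellation Theorem:} Let $f:\cP\to\cP'$ be a map of operads. For $l\ge2$ the map $f\otimes E_l$ is an equivalence if and only if $f$ is an isomorphism in integral homology. If $f$ has acyclic homotopy fibres, then $f\otimes\cQ$ is an equivalence for every $\cQ$ with $\cQ(2)\ne\emptyset$.
\medskip

For instance, there is an operad $\cP$ with $\cP\otimes E_1\simeq E_5$ whose binary operations form a closed homology $3$-sphere with infinite fundamental group. This resembles the double suspension theorem, by which the join of a homology sphere with a circle is a sphere.

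The additivity theorem has been reproved and extended in several ways; see for example \cite{BM}, \cite{CS}, \cite{Sz}. In that work the factors are given and the product is identified. We are not aware of an earlier treatment of the converse. The closest results are two statements about arbitrary factors. Fiedorowicz and Vogt \cite{FV} showed that, under a cofibration hypothesis, the space of binary operations of a tensor product of such operads is the join $\cP(2)*\cQ(2)$. This is the case of arity two of our problem. Schlank and Yanovski \cite{SY} proved a lower bound for the connectivity of $\cP\otimes\cQ$, which bounds the connectivity of a factor of $E_n$ from above. Neither result determines the homology of a factor in arity three or higher.

We do not decide whether a \emph{simply connected} factor of $E_n$ must be equivalent to some $E_k$. We show that its spaces have the same homotopy groups as those of $E_k$; see Proposition \ref{4_5} and Remark \ref{4_6}.

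The proof avoids computing the spaces of $\cP\otimes\cQ$. Let $t$ be the functor which sends a finite set to the free module on it, regarded as a functor on the category of operators of $\cP$. The derived natural transformations $t^{\otimes m}\to t$ form an operad, and this operad is multiplicative under tensor products. We show that it has rank one in each positive arity, with nonzero compositions, exactly when $H_*\cP$ is built up by doubling inputs in the manner of the Fadell--Neuwirth fibrations. The first condition passes from a product to its factors. The second implies that a homology class is determined by its binary restrictions, and this identifies $H_*\cP$.

Sections \ref{s2} and \ref{s3} contain definitions, the known results we use, and the examples. The main theorems and their corollaries are stated in Section \ref{s4}. Section \ref{s5} reduces the homological statements to four propositions, which are proved in Sections \ref{s6}--\ref{s9}. Section \ref{s10} treats acyclic maps.

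\section{$E_n$ operads and homology $E_n$ operads}\label{s2}

\begin{conv}\label{2_1}
Unless stated otherwise, \emph{operad} means reduced $\infty$-operad in the sense of \cite{HA}. Thus there is one colour, and $\cP(0)$ and $\cP(1)$ are contractible. A topological operad with these properties defines such an object. We put $\un m=\{1,\dots,m\}$ and write $\cP(S)$ for the space of operations whose inputs are labelled by a finite set $S$.

The \emph{category of operators} $\cP^\otimes$ is an $\infty$-category over the category of finite pointed sets. Its objects are the finite sets $S$, with $S$ lying over $S_+$, and
$$\Map(S,T)\simeq\coprod_{f:S_+\to T_+}\ \prod_{s\in T}\cP(f^{-1}s).$$
A morphism is \emph{active} if $f(S)\subset T$.
\end{conv}

\begin{defi}\label{2_2}
Inserting the nullary operation defines \emph{restriction maps}. We write
$$r:\cP(m+1)\to\cP(m),\qquad p_{ij}:\cP(m)\to\cP(2)$$
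for the restriction to the first $m$ inputs and for the restriction to the ordered pair $(i,j)$. For $1\le i\le m$ the \emph{doubling map}
$$c_i:\cP(m)\times\cP(2)\to\cP(m+1)$$
substitutes the binary operation into input $i$ and labels its inputs $i$ and $m+1$.
\end{defi}

Since $\cP(0)$ and $\cP(1)$ are contractible, associativity of composition gives
\begin{equation}\label{e1}
r\,c_i\simeq \mathrm{pr}_1,\qquad p_{i,m+1}\,c_i\simeq \mathrm{pr}_2,\qquad p_{j,m+1}\,c_i\simeq p_{ji}\,\mathrm{pr}_1\quad(j\ne i).
\end{equation}
If $\cP(2)$ is empty, so is $\cP(m)$ for all $m\ge2$, and $\cP\simeq E_0$. Otherwise all $\cP(m)$ are nonempty, and for $m\ge1$ any $\mu\in\cP(2)$ gives a homotopy section $c_1(-,\mu)$ of $r$.

\begin{defi}\label{2_3}
\begin{enumerate}
\item[(1)] An operad is \emph{$d$-connected} if all its spaces are. Here $(-1)$-connected means nonempty.
\item[(2)] A map $f:\cP\to\cP'$ is an \emph{$R$-homology equivalence} if each $\cP(m)\to\cP'(m)$ is one. We omit $R$ if $R=\Z$.
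\item[(3)] The map $f$ is \emph{acyclic} if all homotopy fibres of the maps $\cP(m)\to\cP'(m)$ have the integral homology of a point.
\item[(4)] $\cP$ is a \emph{homology $E_k$ operad} if $H_*(\cP;\Z)$ is free and isomorphic to $H_*(E_k;\Z)$ as an operad of graded coalgebras, arity $0$ included.
\end{enumerate}
\end{defi}

For $k\ge1$ the homology of $E_k(m)$ is free of total rank $m!$, and $E_k(2)\simeq S^{k-1}$ with the antipodal action. The homology operad is the associative operad for $k=1$ and the Poisson operad with a bracket of degree $k-1$ for $k\ge2$ (see \cite{FN}, \cite{Cohen}). We will often use that a map of complexes of free abelian groups is a quasi-isomorphism if it becomes one over every prime field.

\begin{defi}\label{2_4}
Let $X$ be a space with an involution $\tau$. Let $\cK X(m)\cong X^{\binom m2}$ be the space of families $(x_{ij})_{i\ne j}$ in $X$ with $x_{ji}=\tau x_{ij}$. These spaces form an operad. In a composite $x\circ_iy$, a pair of inputs of $y$ keeps its label from $y$, and every other pair takes the label of its image in $x$. For any operad $\cP$ the restrictions $p_{ij}$ define a map
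$$\xi:\cP\longrightarrow\cK(\cP(2))$$
of operads in the homotopy category of spaces.
\end{defi}

This is the complete graph construction; compare \cite{Berger} and \cite{Fi}. The map $\xi$ is the binary counterpart of the axial maps of \cite{FV}, which record the unary restrictions of an operation.

\section{Tensor factors}\label{s3}

Let $\cC$ be an $\infty$-category with finite products. A \emph{$\cP$-monoid} in $\cC$ is a functor $X:\cP^\otimes\to\cC$ for which the projections induce equivalences $X(S)\simeq\prod_{s\in S}X(\{s\})$. Monoids are the same as algebras for the cartesian monoidal structure \cite[Section 2.4.2]{HA}.

The tensor product of two reduced operads is reduced, and $E_0$ is a unit for it (see \cite[Section 2.3.1]{HA} and \cite{SY}). It comes with a functor
$$b:\cP^\otimes\times\cQ^\otimes\longrightarrow(\cP\otimes\cQ)^\otimes$$
covering the smash product of pointed sets. We use its universal property in the following form.

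\begin{prop}\label{3_1}(\cite[Sections 2.2.5, 2.4.2, 3.2.4]{HA})
Restriction along $b$ is an equivalence from the $\infty$-category of $(\cP\otimes\cQ)$-monoids in $\cC$ to the full subcategory of $\Fun(\cP^\otimes\times\cQ^\otimes,\cC)$ of functors which are monoids in each variable.
\end{prop}

We need two known results about this product.

\begin{theo}\label{3_2}(\cite[Theorem 5.1.2.2]{HA}) $E_k\otimes E_l\simeq E_{k+l}$.
\end{theo}

\begin{theo}\label{3_3}(Schlank--Yanovski \cite{SY})
If $\cP$ is $d$-connected and $\cQ$ is $d'$-connected, then $\cP\otimes\cQ$ is $(d+d'+2)$-connected.
\end{theo}

The simplest possible converse of Theorem \ref{3_2} would be the following.

\begin{nconv}\label{3_4}
If $\cP\otimes\cQ\simeq E_n$, then $\cP\simeq E_k$ and $\cQ\simeq E_l$ with $k+l=n$.
\end{nconv}

It fails for every $n\ge2$. We construct the counterexamples now and verify them in Corollary \ref{4_3}.

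\begin{exam}\label{3_5}
Let $k\ge1$ and let $F_k$ be the Fulton--MacPherson model of $E_k$, with $F_k(0)=F_k(1)=*$ and $F_k(2)=S^{k-1}$ \cite{Sal}. The directions between pairs of points define a map of topological operads $F_k\to\cK S^{k-1}$. Let $X\to S^{k-1}$ be a $\Sigma_2$-equivariant map with acyclic homotopy fibres. Replace it by its path fibration and put
$$\cP_X=F_k\times_{\cK S^{k-1}}\cK X .$$
Then $\cP_X(2)\simeq X$. The projection $\cP_X\to F_k$ is acyclic, since its fibres are finite products of acyclic spaces.

Let $Z$ be the Poincar\'e homology sphere with an open disc removed. It is acyclic, and its fundamental group has order $120$.
\begin{enumerate}
\item[(a)] Take $X=S^{k-1}\times(Z\vee\dots\vee Z)$, with the trivial involution on the wedge. All spaces of $\cP_X$ have the homotopy type of finite complexes. The number of wedge summands can be read off from the fundamental group of $\cP_X(2)$.
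\item[(b)] For $k=4$, replace two antipodal discs in $S^3$ by two copies of $Z$ exchanged by the involution. The result $X$ is a closed homology sphere with infinite fundamental group. Mapping the copies of $Z$ back to the discs gives a homology equivalence $X\to S^3$. It is acyclic because $S^3$ is simply connected.
\end{enumerate}
\end{exam}

\section{Main results}\label{s4}

\begin{ftheo}\label{4_1}
Let $0\le n<\infty$. Then $\cP\otimes\cQ$ is a homology $E_n$ operad if and only if there are $k,l\ge0$ with $k+l=n$ such that $\cP$ is a homology $E_k$ operad and $\cQ$ is a homology $E_l$ operad.
\end{ftheo}

\begin{ctheo}\label{4_2}
Let $f:\cP\to\cP'$ be a map of operads and let $\cQ(2)\ne\emptyset$.
\begin{enumerate}
\item[(1)] If $f$ is acyclic, then $f\otimes\cQ$ is an equivalence.
\item[(2)] If $\cQ$ is a homology $E_l$ operad with $1\le l<\infty$, then $f\otimes\cQ$ is a homology equivalence if and only if $f$ is one.
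\item[(3)] If moreover $l\ge2$, then $f\otimes\cQ$ is an equivalence if and only if $f$ is a homology equivalence.
\end{enumerate}
\end{ctheo}

\begin{coro}\label{4_3}
For each $k\ge1$ there are infinitely many inequivalent operads $\cP$, with spaces of finite homotopy type, such that $\cP\otimes E_l\simeq E_{k+l}$ for all $l\ge1$.
\end{coro}

\begin{proof}
By \ref{4_2}(1) and \ref{3_2}, every operad of Example \ref{3_5} satisfies $\cP_X\otimes E_l\simeq E_k\otimes E_l\simeq E_{k+l}$. Take the operads of \ref{3_5}(a).
\end{proof}

\begin{coro}\label{4_4}
Let $\cP_1,\dots,\cP_q$ be operads, none of them equivalent to $E_0$.
\begin{enumerate}
\item[(1)] If $\cP_1\otimes\dots\otimes\cP_q\simeq E_n$, then $q\le n$.
\item[(2)] For $q=n\ge2$ we have $\cP_1\otimes\dots\otimes\cP_n\simeq E_n$ if and only if each $\cP_i$ admits an acyclic map to $E_1$.
\end{enumerate}
In particular $E_1$ is indecomposable, and (2) lists all nontrivial factorizations of $E_2$.
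\end{coro}

\begin{proof}
If the product is $E_n$, then by \ref{4_1} each $\cP_i$ is a homology $E_{k_i}$ operad, with $k_i\ge1$ and $\sum k_i=n$. This proves (1). If $q=n$, then all $k_i$ equal $1$. So the components of $\cP_i(m)$ are acyclic. Passing to group-like elements in homology shows that $\pi_0\cP_i$ is the associative operad. Hence $\cP_i\to\pi_0\cP_i\simeq E_1$ is acyclic. For the converse, use \ref{4_2}(1) to replace the factors by $E_1$ one at a time, and apply \ref{3_2}.
\end{proof}

Quillen's plus construction can be applied to the spaces of an operad and gives an acyclic map $\cP\to\cP^+$ (Section \ref{s10}). If $\cP$ is a homology $E_k$ operad with $k\ge3$, then $\cP^+$ is simply connected. For such operads we can say more.

\begin{prop}\label{4_5}
Let $\cP$ be a simply connected homology $E_k$ operad, $k\ge3$. Then the homotopy fibre of $r:\cP(m+1)\to\cP(m)$ is a wedge of $m$ spheres of dimension $k-1$, and $\Omega\cP(m)\simeq\Omega E_k(m)$ as spaces for all $m$.
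\end{prop}

\begin{rema}\label{4_6}
Let $\cP$ be a simplicial operad with $\cP(0)=\cP(1)=*$ and simply connected spaces. Fresse and Willwacher \cite[Theorems A and B]{FW} proved that $\cP$ is rationally equivalent to $E_k$ if its rational homology is isomorphic to that of $E_k$ as an operad of coalgebras, provided $k\ge3$ and $4\nmid k$. Theorem \ref{4_1} supplies this hypothesis for any such $\cP$ which is a tensor factor of $E_n$.
\end{rema}

\begin{rema}\label{4_7}
Suppose that $\cP\otimes\cQ\simeq E_n$ for arbitrary coloured $\infty$-operads. Then their unitalizations $\cP\otimes E_0$ and $\cQ\otimes E_0$ also have product $E_n$, and they are reduced, so Theorem \ref{4_1} applies to them. To see that they are reduced, let $I$ and $J$ be their underlying $\infty$-categories. An algebra over a unital $\infty$-operad in a cocartesian monoidal $\infty$-category is just a functor on the underlying $\infty$-category \cite[Proposition 2.4.3.9]{HA}. Taking algebras in the $\infty$-category $\cS$ of spaces under disjoint union, we find that the constant diagram functor $\cS\to\Fun(I\times J,\cS)$ is an equivalence. Hence $I\times J$ is nonempty and has contractible mapping spaces, and the same holds for $I$ and $J$.
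\end{rema}

\section{Outline of the proofs}\label{s5}

Let $R$ be $\Z$ or a field, and let $D(R)$ be its derived $\infty$-category. Chains and homology have coefficients in $R$, and tensor products are derived. We write $\widetilde C_*(X)$ for the fibre of the augmentation $C_*(X)\to R$.

We first describe homology $E_k$ operads in terms of the doubling maps.

\begin{defi}\label{5_1}
Let $R$ be a field and $\cP(2)\neq\emptyset$. By (\ref{e1}) the doubling maps induce
$$c:\bigoplus_{i=1}^mH_*\cP(m)\otimes\widetilde H_*\cP(2)\longrightarrow\ker\bigl(r_*:H_*\cP(m+1)\to H_*\cP(m)\bigr).$$
The \emph{defect} $D_m$ of $\cP$ over $R$ is the cokernel of $c$. Note that $D_0=D_1=0$.
\end{defi}

\begin{prop}\label{5_2}
Let $k\ge1$. Then $\cP$ is a homology $E_k$ operad if and only if $\cP(2)$ has the integral homology of $S^{k-1}$ and all defects of $\cP$ vanish over every prime field.
\end{prop}

It is not clear from the definition how defects behave under tensor products, so we introduce a second invariant. Let
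$$\cF_\cP=\Fun(\cP^\otimes,D(R)).$$
This is a presentable stable $\infty$-category with a pointwise tensor product and mapping complexes $\hom(F,G)\in D(R)$. Let $t\in\cF_\cP$ be the functor $t(S)=R[S_+]/R[+]$, which is free on $S$, and let $t^\vee$ be its contravariant dual. Write
$$L_\cP(F)=\int^{S\in\cP^\otimes}t^\vee(S)\otimes F(S)$$
for the coend. Since $t(S)\otimes M=\hom_R(t^\vee(S),M)$, we have
\begin{equation}\label{e2}
\hom_R(L_\cP F,M)\simeq\hom(F,t\otimes M)\qquad\text{for }M\in D(R).
\end{equation}

\begin{defi}\label{5_3}
For $m\ge1$ put
$$\Lambda_\cP(m)=L_\cP(t^{\otimes m}),\qquad O_\cP(m)=H_*\hom(t^{\otimes m},t).$$
For $\alpha\in O_\cP(2)$ and $\alpha'\in O_\cP(m)$ let $\alpha\circ\alpha'\in O_\cP(m+1)$ be the composite of $\alpha'\otimes\mathrm{id}_t$ with $\alpha$. We call $\cP$ \emph{spherical} over a field $R$ if, for all $m\ge1$, the graded vector space $O_\cP(m)$ has total dimension one and $\circ:O_\cP(2)\otimes O_\cP(m)\to O_\cP(m+1)$ is nonzero.
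\end{defi}

Over a field, $O_\cP(m)$ is the graded dual of $H_*\Lambda_\cP(m)$ by (\ref{e2}). Functor homology of this kind is well known. For $\cP=E_\infty$ the functor $L_\cP$ is the one used by Pirashvili and Richter to describe $\Gamma$-homology \cite{PR}, and a related description of $E_n$ homology is given in \cite{LR}. The analogous Ext groups for functors on free groups, with their operad structure, were computed by Vespa \cite{Vespa} and also have rank one.

\begin{prop}\label{5_4}
\begin{enumerate}
\item[(1)] $\Lambda_\cP(1)\simeq R$ and $\Lambda_\cP(2)\simeq\widetilde C_*(\cP(2))[1]$.
\item[(2)] A map $f:\cP\to\cP'$ is an $R$-homology equivalence if and only if $\Lambda_\cP(m)\to\Lambda_{\cP'}(m)$ is an equivalence for all $m$.
\end{enumerate}
\end{prop}

\begin{prop}\label{5_5}
\begin{enumerate}
\item[(1)] There are natural equivalences $\Lambda_\cP(m)\otimes\Lambda_\cQ(m)\simeq\Lambda_{\cP\otimes\cQ}(m)$.
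\item[(2)] Over a field, $\cP\otimes\cQ$ is spherical if and only if $\cP$ and $\cQ$ are.
\end{enumerate}
\end{prop}

For $m=2$, part (1) is the homological form of the join formula of \cite{FV}.

\begin{prop}\label{5_6}
Let $R$ be a field, and suppose that $\cP(2)$ has the $R$-homology of $S^{k-1}$ for some $k\ge1$. Then $\cP$ is spherical over $R$ if and only if all its defects over $R$ vanish.
\end{prop}

These four propositions imply the homological parts of our theorems.

\begin{proof}[Proof of Theorem \ref{4_1}]
If one factor is $E_0$, the product is the other factor and there is nothing to prove. So assume that $\cP(2)$ and $\cQ(2)$ are nonempty. Then so is $(\cP\otimes\cQ)(2)$, because there is a map $\cP\to\cP\otimes\cQ$. By \ref{5_4}(1) and \ref{5_5}(1) with $R=\Z$,
\begin{equation}\label{e3}
\widetilde C_*(\cP(2))[1]\otimes\widetilde C_*(\cQ(2))[1]\simeq\widetilde C_*\bigl((\cP\otimes\cQ)(2)\bigr)[1].
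\end{equation}

Let $\cP\otimes\cQ$ be a homology $E_n$ operad. The right side of (\ref{e3}) is $\Z[n]$, so both factors on the left are invertible in $D(\Z)$. An invertible object is perfect and has one-dimensional homology over every prime field, so it is a shift of $\Z$. Thus $\cP(2)$ and $\cQ(2)$ have the homology of $S^{k-1}$ and $S^{l-1}$, with $k,l\ge1$ and $k+l=n$. By \ref{5_2} and \ref{5_6}, $\cP\otimes\cQ$ is spherical over every prime field. By \ref{5_5}(2), so are $\cP$ and $\cQ$. By \ref{5_6} and \ref{5_2}, they are homology $E_k$ and $E_l$ operads.

Conversely, let $\cP$ and $\cQ$ be homology $E_k$ and $E_l$ operads. By (\ref{e3}) the space $(\cP\otimes\cQ)(2)$ has the homology of $S^{k+l-1}$. Both factors are spherical over every prime field, hence so is the product. By \ref{5_6} and \ref{5_2} it is a homology $E_{k+l}$ operad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4_2}, parts (2) and (3)]
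Over each prime field $\cQ$ is spherical, so $\Lambda_\cQ(m)$ is a shift of that field. By \ref{5_5}(1), $f\otimes\cQ$ induces an equivalence on $\Lambda(m)$ if and only if $f$ does. Now (2) follows from \ref{5_4}(2).

For (3) it remains to show that $f\otimes\cQ$ is an equivalence if $f$ is a homology equivalence. If $\cP(2)$ is empty, then $\cP\simeq\cP'\simeq E_0$. Otherwise $\cP$ and $\cP'$ are $(-1)$-connected, while $\cQ$ is $0$-connected because $l\ge2$. By \ref{3_3} both tensor products are simply connected. So the homology equivalence $f\otimes\cQ$ is an equivalence.
\end{proof}

\section{Binary restrictions}\label{s6}

In this section we prove Propositions \ref{5_2} and \ref{4_5}. Fix $\mu\in\cP(2)$.

\begin{lem}\label{6_1}
Let $R$ be a field and $m\ge1$.
\begin{enumerate}
\item[(1)] The map $c$ of \ref{5_1} is injective.
\item[(2)] If $D_m=0$, then $(r,p_{1,m+1},\dots,p_{m,m+1}):\cP(m+1)\to\cP(m)\times\cP(2)^m$ is injective in homology.
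\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{e1}) the self-map $(r,p_{j,m+1})\,c_i$ of $\cP(m)\times\cP(2)$ is homotopic to the identity if $i=j$. If $i\neq j$ it factors through $\mathrm{pr}_1$, so it annihilates $H_*\cP(m)\otimes\widetilde H_*\cP(2)$. Hence
$$(r,p_{j,m+1})_*\,c(y_1,\dots,y_m)=y_j ,$$
which proves (1). A class in the kernel of the map in (2) lies in $\ker r_*=\im c$, and the same formula shows that it is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{5_2}]
If $\cP$ is a homology $E_k$ operad, the source and target of $c$ both have dimension $m\cdot m!$, since $r_*$ is onto. So $D_m=0$ by \ref{6_1}(1).

For the converse, let $\lambda$ generate $\widetilde H_{k-1}(\cP(2);\Z)$. The section $c_1(-,\mu)$ and the maps $c_i(-\times\lambda)$ give a map of integral chain complexes
\begin{equation}\label{e4}
C_*\cP(m)\oplus\bigoplus_{i=1}^mC_*\cP(m)[k-1]\longrightarrow C_*\cP(m+1).
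\end{equation}
By \ref{6_1}(1) and the hypothesis it is a quasi-isomorphism over every prime field, hence over $\Z$. By induction $H_*(\cP(m);\Z)$ is free with Poincar\'e polynomial $\prod_{j<m}(1+jx^{k-1})$, and the operad $H_*(\cP;\Z)$ is generated in arities at most two. By \ref{6_1}(2) and induction, the map $\xi$ of \ref{2_4} is injective in rational homology, and so in integral homology.

Thus $H_*(\cP;\Z)$ is the suboperad of $H_*(\cK(\cP(2));\Z)$ generated in arities at most two. This operad of coalgebras depends only on the coalgebra $H_*(\cP(2);\Z)$ with its involution $\tau$. The same description applies to $E_k$. So it remains to show that $\tau$ acts as the antipodal map does on $H_*(S^{k-1};\Z)$. We read this off from arity three.

Use $(p_{12},p_{23},p_{31})$ as coordinates on $\cK(\cP(2))(3)=\cP(2)^3$. The composite $x(y(1,2),3)$ of two binary operations has coordinates $(y,x,\tau x)$.

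Let $k=1$. Then $\cP(2)$ has two components and $\cP(3)$ has six. Suppose that $\tau$ preserves both components of $\cP(2)$. Then the triples $(y,x,x)$ and their cyclic permutations meet all eight components of $\cP(2)^3$, which is impossible. So $\tau$ exchanges the components.

Let $k\ge2$. Then $\lambda$ is primitive and $\tau\lambda=\epsilon\lambda$ with $\epsilon=\pm1$. Let $u,v,w$ be the copies of $\lambda$ in the three factors of $\cP(2)^3$. We write cross products as graded commutative products and put $\eta=(-1)^{k-1}\epsilon$. The image of $\lambda\circ_1\lambda$ is $\pm u(v+\epsilon w)$. So, up to sign, $\lambda\circ_1\lambda$ and its cyclic permutations map to
$$uv+\eta\,wu,\qquad vw+\eta\,uv,\qquad wu+\eta\,vw .$$
The determinant of these vectors in the basis $uv,vw,wu$ is $1+\eta^3$. It vanishes because $H_{2k-2}(\cP(3);\Z)$ has rank two. Hence $\eta=-1$ and $\epsilon=(-1)^k$, which is the degree of the antipodal map of $S^{k-1}$.
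\end{proof}

\begin{proof}[Proof of Proposition \ref{4_5}]
Let $m\ge1$ and let $V$ be the homotopy fibre of $r$. Since $r$ has a section, $V$ is simply connected and $\Omega\cP(m+1)\simeq\Omega\cP(m)\times\Omega V$. By (\ref{e1}) we may regard the $c_i$ as maps over $\cP(m)$. They give a map
$$\Z\oplus\Z[k-1]^{\oplus m}\longrightarrow C_*(V)$$
of local systems of complexes on $\cP(m)$, which induces (\ref{e4}) on chains of the base. Its cone $G$ is bounded below and satisfies $H_*(\cP(m);G)=0$. As $\cP(m)$ is simply connected, the lowest nonzero homology group of a stalk of $G$ would survive to $H_*(\cP(m);G)$. So $G\simeq0$, and $V$ is a wedge of $m$ spheres $S^{k-1}$ by the Hurewicz and Whitehead theorems. The same holds for $E_k$, and the statement about loop spaces follows by induction.
\end{proof}

\section{Cross effects}\label{s7}

We now study $\cF_\cP$ and prove Proposition \ref{5_4}. The formalism is that of Pirashvili \cite{Pi} for functors on finite pointed sets.

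For $U\subset\un m$ let $\pi_U:\un m\to U$ be the morphism of $\cP^\otimes$ which sends the complement of $U$ to the base point, and let $\iota_U:U\to\un m$ be the inclusion. Both are unique up to a contractible choice, because $\cP$ is reduced. For $F\in\cF_\cP$ the \emph{cross effect} $\cro_mF$ is the total fibre of the cube $U\mapsto F(U)$ formed by the projections. The functor $\cro_m$ preserves colimits.

The endomorphisms $e_i=\iota_{\un m\setminus i}\,\pi_{\un m\setminus i}$ act on $H_*F(\un m)$ as commuting idempotents. So when we take fibres one direction at a time, all maps involved are onto in homology, and we obtain
\begin{equation}\label{e5}
H_*\cro_mF=\bigcap_{i=1}^m\ker e_i\subset H_*F(\un m),\qquad
H_*F(\un m)=\bigoplus_{U\subset\un m}\iota_{U*}H_*\cro_{|U|}F .
\end{equation}
In particular $F\simeq0$ if all its cross effects vanish.

Let $A_m\in\cF_\cP$ be the total cofibre of the cube $U\mapsto C_*\Map(U,-)$. By the Yoneda lemma, $\hom(A_m,F)\simeq\cro_mF$. Composition with $\pi_U$ identifies $\Map(U,T)$ with the components of $\Map(\un m,T)$ which send the complement of $U$ to the base point. Only the active components survive in the total cofibre, so
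$$A_m(T)\simeq\bigoplus_{f:\un m\to T}C_*\Bigl(\prod_{s\in T}\cP(f^{-1}s)\Bigr).$$
A class $z\in H_d\cro_mF$ is a homotopy class of maps $A_m[d]\to F$. In homology this map sends a class $x$ of active morphisms $\un m\to T$ to $x_*z\in H_*F(T)$.

The idempotent $e_i$ on $H_*A_m(\un j)$ annihilates the summand of $f$ if $i\in\im f$ and fixes it otherwise. The same holds for $t^{\otimes m}(\un j)$, which is free on the maps $f:\un m\to\un j$. Therefore
\begin{equation}\label{e6}
H_*\cro_jA_m=\bigoplus_{f:\un m\twoheadrightarrow\un j}H_*\Bigl(\prod_{s\in\un j}\cP(f^{-1}s)\Bigr),\qquad
H_*\cro_jt^{\otimes m}=\bigoplus_{f:\un m\twoheadrightarrow\un j}R .
\end{equation}
The identity of $\un m$ defines a map $a_m:A_m\to t^{\otimes m}$, which is the augmentation on each summand. The map $a_1$ is an equivalence. The only nonzero cross effect of $t\otimes M$ is $\cro_1=M$. Together with (\ref{e2}) this gives
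\begin{equation}\label{e7}
L_\cP(t\otimes M)\simeq M,\qquad L_\cP(A_m)\simeq0\simeq\hom(A_m,t)\quad\text{for }m\ge2 .
\end{equation}

\begin{lem}\label{7_1}
Let $\cL_m\subset\cF_\cP$ consist of the functors with $\cro_jF\simeq0$ for $j=0$ and for $j>m$.
\begin{enumerate}
\item[(1)] $\cL_m$ is generated under colimits and shifts by $A_1,\dots,A_m$.
\item[(2)] It is also generated by $t,t^{\otimes2},\dots,t^{\otimes m}$.
\item[(3)] If $F\in\cL_1$, then $F\simeq t\otimes F(\un 1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{e6}) the subcategory generated by $A_1,\dots,A_m$ lies in $\cL_m$. Since it is generated by a set of objects, it is coreflective. Let $F'\to F$ be the coreflection of some $F\in\cL_m$. Its cofibre lies in $\cL_m$ and is right orthogonal to $A_1,\dots,A_m$. So all cross effects of the cofibre vanish, and $F'\simeq F$.

(2) By (\ref{e6}) the functor $t^{\otimes m}$ lies in $\cL_m$, and $a_m$ is an equivalence on $\cro_m$. So the fibre of $a_m$ lies in $\cL_{m-1}$, and the claim follows from (1) by induction.

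(3) We have $\hom(t,F)\simeq\cro_1F\simeq F(\un1)$, and the evaluation $t\otimes\hom(t,F)\to F$ is an equivalence on all cross effects.
\end{proof}

\begin{proof}[Proof of Proposition \ref{5_4}]
(1) The first claim is part of (\ref{e7}). The fibre of $a_2$ lies in $\cL_1$ and has value $\widetilde C_*\cP(2)$ at $\un1$. So there is a cofibre sequence
$$t\otimes\widetilde C_*\cP(2)\longrightarrow A_2\longrightarrow t^{\otimes2}.$$
Apply $L_\cP$ and use (\ref{e7}).

(2) Write $A'_m$ for the functors belonging to $\cP'$. Restriction $f^*:\cF_{\cP'}\to\cF_\cP$ preserves $t$, tensor products and colimits. The map of coends $L_\cP(f^*F)\to L_{\cP'}(F)$ is a transformation between colimit preserving functors of $F$. By \ref{7_1} it is an equivalence for all $t^{\otimes m}$ if and only if it is one for all $A'_m$, $m\ge1$. By (\ref{e7}) this means that $L_\cP(f^*A'_m)\simeq0$ for all $m\ge2$.

Let $B_m$ be the cofibre of $A_m\to f^*A'_m$. For $m\ge2$ we have $L_\cP(f^*A'_m)\simeq L_\cP B_m$. Suppose that $f$ is an $R$-homology equivalence in arities less than $m$. Then $B_m\in\cL_1$ by (\ref{e6}). Hence $L_\cP B_m\simeq B_m(\un1)$, which is the cofibre of $C_*\cP(m)\to C_*\cP'(m)$. So $L_\cP(f^*A'_m)$ vanishes exactly when $f$ is an $R$-homology equivalence in arity $m$ as well. Induction on $m$ gives both implications.
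\end{proof}

\section{The product formula}\label{s8}

Proposition \ref{3_1} controls natural transformations between monoids, and $t^{\otimes m}$ is not a monoid for $m\ge2$. The next lemma removes this difficulty by changing the target category.

\begin{lem}\label{8_1}
For $m\ge1$ and $M\in D(R)$, restriction along $b$ is an equivalence
$$b^*:\hom(t^{\otimes m},t\otimes M)\longrightarrow\hom(b^*t^{\otimes m},b^*t\otimes M).$$
Here the left side is formed over $(\cP\otimes\cQ)^\otimes$ and the right side over $\cP^\otimes\times\cQ^\otimes$.
\end{lem}

\begin{proof}
Let $\cM$ be the category of finitely generated free $R$-modules, and let $G:\cM\to D(R)$ be the functor $V\mapsto V^{\otimes m}$. Put $\cC=\Fun(\cM^{op},\cS)$ and let $y:\cM\to\cC$ be the Yoneda embedding. The colimit preserving extension of $G$ to $\cC$ has the right adjoint
$$N:D(R)\to\cC,\qquad N(M')=\Map(G(-),M').$$
So for any small $\infty$-category $I$ and functors $u:I\to\cM$, $v:I\to D(R)$, we have
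$$\Map(Gu,v)\simeq\Map(yu,Nv),$$
compatibly with restriction in $I$.

Take $I=(\cP\otimes\cQ)^\otimes$, $u=t$ and $v=t\otimes M$. These are monoids in $\cM$ and in $D(R)$, where products are direct sums. Since $y$ and $N$ preserve finite products, $yu$ and $Nv$ are monoids in $\cC$. By \ref{3_1}, restriction along $b$ induces an equivalence on $\Map(yu,Nv)$, hence on $\Map(t^{\otimes m},t\otimes M)$. Applying this to all shifts of $M$ gives the statement for mapping complexes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{5_5}]
(1) For $F\in\cF_\cP$ and $F'\in\cF_\cQ$ let $F\boxtimes F'$ be the functor $(S,T)\mapsto F(S)\otimes F'(T)$. Since $b$ covers the smash product,
$$b^*t\simeq t\boxtimes t,\qquad b^*t^{\otimes m}\simeq t^{\otimes m}\boxtimes t^{\otimes m}.$$
By Fubini's theorem for coends, $b$ therefore induces a natural map
$$\Lambda_\cP(m)\otimes\Lambda_\cQ(m)\simeq\int^{(S,T)}t^\vee(S)\otimes t^\vee(T)\otimes t(S)^{\otimes m}\otimes t(T)^{\otimes m}\longrightarrow\Lambda_{\cP\otimes\cQ}(m).$$
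Applying $\hom_R(-,M)$ turns it into the map of Lemma \ref{8_1}. As $M$ is arbitrary, it is an equivalence.

(2) By (1), $O_{\cP\otimes\cQ}(m)$ is one-dimensional if and only if $O_\cP(m)$ and $O_\cQ(m)$ are. Suppose this holds for all $m$. For homogeneous $\alpha\in O_\cP(m)$ and $\beta\in O_\cQ(m)$, Lemma \ref{8_1} gives a unique class $\alpha\times\beta\in O_{\cP\otimes\cQ}(m)$ with $b^*(\alpha\times\beta)=\alpha\boxtimes\beta$. As a linear form on $H_*\Lambda_\cP(m)\otimes H_*\Lambda_\cQ(m)$ it is the tensor product of the forms $\alpha$ and $\beta$. So it is nonzero if and only if both $\alpha$ and $\beta$ are.

Choose generators $\alpha,\beta$ in arity $2$ and $\alpha',\beta'$ in arity $m$. Both $b^*$ and $\boxtimes$ respect composition and tensor products, up to the usual signs. Hence
$$(\alpha\times\beta)\circ(\alpha'\times\beta')=\pm(\alpha\circ\alpha')\times(\beta\circ\beta').$$
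So the composition for $\cP\otimes\cQ$ is nonzero if and only if those for $\cP$ and $\cQ$ are.
\end{proof}

\begin{exam}\label{8_2}
Theorem \ref{4_1} does not extend to $n=\infty$. Give $X_p=S^1\cup_pe^2$ the trivial involution, and put $\cP=\cK X_2$ and $\cQ=\cK X_3$. Neither is a homology $E_k$ operad for any $k\le\infty$. For $E_\infty$ all maps $a_m$ are equivalences, so $\Lambda_{E_\infty}(m)\simeq0$ for $m\ge2$. Over each prime field one of $\cP$ and $\cQ$ has the homology of $E_\infty$. By \ref{5_4}(2) and \ref{5_5}(1), so does $\cP\otimes\cQ$. It is simply connected by \ref{3_3}. Hence $\cP\otimes\cQ\simeq E_\infty$.
\end{exam}

\section{Spherical operads}\label{s9}

We prove Proposition \ref{5_6}. Throughout this section $R$ is a field, $\cP(2)$ has the $R$-homology of $S^{k-1}$, and $\lambda$ is a generator of $\widetilde H_{k-1}\cP(2)$.

\begin{lem}\label{9_1}
$\cP$ is spherical if and only if $\hom(A_m\otimes t,t)\simeq0$ for all $m\ge2$.
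\end{lem}

\begin{proof}
By \ref{5_4}(1), $O_\cP(1)$ is spanned by the identity and $O_\cP(2)$ by a map $\alpha:t\otimes t\to t[k]$. Define
$$\theta_F:\hom(F,t)\longrightarrow\hom(F\otimes t,t)[k],\qquad\varphi\mapsto\alpha\,(\varphi\otimes\mathrm{id}_t).$$
Then $\cP$ is spherical if and only if $\theta_F$ is an equivalence for all $F=t^{\otimes m}$, $m\ge1$. Source and target of $\theta$ send colimits in $F$ to limits. So by \ref{7_1} we may use the functors $A_m$, $m\ge1$, instead. For $A_1\simeq t$ the map $\theta$ is an equivalence by the choice of $\alpha$. For $m\ge2$ its source vanishes by (\ref{e7}).
\end{proof}

\begin{lem}\label{9_2}
Let $m\ge2$ and suppose that $D_j=0$ for all $j<m$. Then $H_*\hom(A_m\otimes t,t)$ is, up to a shift, the graded dual of $D_m$.
\end{lem}

\begin{proof}
We describe a map $f:\un{m+1}\to T$ by the pair $(g,s)$ with $g=f|\un m$ and $s=f(m+1)$. These pairs index the summands of both $A_{m+1}(T)$ and $A_m(T)\otimes t(T)$. Put
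$$H_{g,s}=\bigotimes_{s'\ne s}H_*\cP(g^{-1}s').$$

\emph{Restriction.} The class $\iota_{\un m}\otimes(m+1)\in H_0(A_m\otimes t)(\un{m+1})$ is annihilated by every $e_i$. So it defines a map
$$\rho:A_{m+1}\longrightarrow A_m\otimes t .$$
In homology, $\rho$ preserves the index $(g,s)$ and is given there by
$$r_*\otimes\mathrm{id}:H_*\cP\bigl(g^{-1}s\cup\{m+1\}\bigr)\otimes H_{g,s}\longrightarrow H_*\cP(g^{-1}s)\otimes H_{g,s}.$$
This map is onto. So the fibre $N$ of $\rho$ has homology $H_*N(T)=\bigoplus_{(g,s)}\ker r_*\otimes H_{g,s}$, a subspace of $H_*A_{m+1}(T)$.

\emph{Doubling.} For $1\le i\le m$, the summand of $H_*A_{m+1}(\un m)$ indexed by $(\mathrm{id},i)$ is $H_*\cP(\{i,m+1\})$. It lies in the cross effect by (\ref{e6}). So the class $\lambda$ in this summand defines a map
$$\kappa_i:A_m[k-1]\longrightarrow A_{m+1}.$$
In homology, $\kappa_i$ sends the summand of $g$ to the summand of $(g,g(i))$. Up to sign it does so by doubling the input $i$ with $\lambda$. The composite $\rho\kappa_i$ corresponds to the class $r_*\lambda=0$, so it is null. We choose lifts of the $\kappa_i$ to $N$ and form the cofibre sequence
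$$\bigoplus_{i=1}^mA_m[k-1]\longrightarrow N\longrightarrow W .$$

\emph{The cofibre.} Fix $(g,s)$ and let $j=|g^{-1}s|$. The summands of the source which map to the summand $(g,s)$ are those indexed by $g$ and some $i\in g^{-1}s$. On them the map is $c\otimes\mathrm{id}_{H_{g,s}}$ up to signs, where $c$ is the map of \ref{5_1} in arity $j$. It is injective by \ref{6_1}(1). Hence
$$H_*W(T)=\bigoplus_{(g,s)}D_{|g^{-1}s|}\otimes H_{g,s}=\bigoplus_{s\in T}D_m ,$$
because by hypothesis only the pairs with $g$ constant at $s$ contribute. The summand of $s$ is the image of $H_*W(\{s\})$ under the inclusion $\{s\}\subset T$. By (\ref{e5}) it follows that $W\in\cL_1$. So $W\simeq t\otimes W(\un1)$ by \ref{7_1}(3), and $H_*\hom(W,t)$ is the graded dual of $H_*W(\un1)=D_m$.

Finally, $\hom(-,t)$ vanishes on $A_m$ and $A_{m+1}$ by (\ref{e7}). Therefore
$$\hom(W,t)\simeq\hom(N,t)\simeq\hom(A_m\otimes t,t)[1],$$
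which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{5_6}]
If all defects vanish, then $\cP$ is spherical by \ref{9_2} and \ref{9_1}. If $\cP$ is spherical, the same two lemmas give $D_m=0$ by induction on $m$, starting from $D_0=D_1=0$.
\end{proof}

This completes the proof of the Factorization Theorem.

\section{Acyclic maps}\label{s10}

It remains to prove Theorem \ref{4_2}(1). Call a space \emph{hypoabelian} if none of its fundamental groups has a nontrivial perfect subgroup. We recall the following facts from \cite{HH}. An acyclic map $Y\to Y'$ induces an equivalence $\Map(Y',Z)\to\Map(Y,Z)$ for every hypoabelian $Z$. The plus construction is an acyclic map $Y\to Y^+$ to a hypoabelian space. Acyclic maps and hypoabelian spaces are both closed under finite products.

\begin{lem}\label{10_1}
Let $f:\cP\to\cP'$ be acyclic, and let $\cE$ be an operad with hypoabelian spaces. Then $\Map(\cP',\cE)\to\Map(\cP,\cE)$ is an equivalence.
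\end{lem}

\begin{proof}
The $\infty$-category of $\infty$-operads is equivalent to that of complete dendroidal Segal spaces \cite{CHH}, which is a full subcategory of the presheaves of spaces on the category of trees. For a reduced operad, the value of this presheaf on a tree is the product of the spaces of operations at its vertices. So $f$ is objectwise acyclic and $\cE$ is objectwise hypoabelian. A space of natural transformations is a limit of spaces of maps between values, and $f$ induces an equivalence on each of these.
\end{proof}

Applying the plus construction objectwise to this presheaf defines the operad $\cP^+$ mentioned in Section \ref{s4}.

Let $\cC$ be a presentable cartesian closed $\infty$-category, and let $\cD=\Alg_\cQ(\cC)$ with its cartesian structure. Since $\cQ$ is reduced, $\cD$ has a zero object. So for $X\in\cD$ there is a canonical map $j:X^{\sqcup m}\to X^m$ from the coproduct to the product. We use two results of Schlank and Yanovski \cite[Sections 2.2 and 3]{SY}.

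\begin{prop}\label{10_2}
\begin{enumerate}
\item[(1)] For $X\in\cD$ there is a reduced operad $\cE_X$ such that $\Map(\cP,\cE_X)$ is, naturally in the reduced operad $\cP$, the space of $\cP$-algebra structures on $X$. The space $\cE_X(m)$ is the homotopy fibre of
$$j^*:\Map_\cD(X^m,X)\longrightarrow\Map_\cD(X^{\sqcup m},X)$$
over the fold map.
\item[(2)] A map of reduced operads is an equivalence if it induces an equivalence on spaces of algebras in every presentable cartesian closed $\infty$-category. (It is enough to test the $d$-topoi for all $d$.)
\end{enumerate}
\end{prop}

\begin{lem}\label{10_3}
If $\cQ(2)\ne\emptyset$, then all spaces $\cE_X(m)$ are hypoabelian.
\end{lem}

\begin{proof}
Let $m\ge2$, and let $U:\cD\to\cC$ be the forgetful functor. We first show that
\begin{equation}\label{e8}
\cE_X(m)\longrightarrow\Map_\cD(X^m,X)\longrightarrow\Map_\cC(UX^m,UX)
\end{equation}
is null-homotopic. This step is the Eckmann--Hilton argument, in the form used in \cite{SY}. Choose $q\in\cQ(m)$ and let $\sigma$ be the composite
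$$UX^m\longrightarrow\bigl(U(X^{\sqcup m})\bigr)^m\stackrel{q}{\longrightarrow}U(X^{\sqcup m}),$$
where the first map is the product of the $m$ inclusions. Since $j$ is a map of $\cQ$-algebras, the $i$-th coordinate of $Uj\circ\sigma$ is $q$ applied to the $i$-th variable and $m-1$ units. As $\cQ(1)$ is contractible, $Uj\circ\sigma\simeq\mathrm{id}$. So $\sigma^*(Uj)^*$ is homotopic to the identity of $\Map_\cC(UX^m,UX)$. The composite of (\ref{e8}) with $(Uj)^*$ is constant at the fold map. Hence (\ref{e8}) is null-homotopic.

The functor $U$ is monadic. The bar resolution of $X^m$ exhibits $\Map_\cD(X^m,X)$ as the limit of a cosimplicial space $Z^\bullet$ with $Z^0=\Map_\cC(UX^m,UX)$. We compute this limit using only the coface maps. It is then the limit of a tower $\Tot_s$ with $\Tot_0=Z^0$, in which $\Tot_s\to\Tot_{s-1}$ is a pullback of $Z^s\to\Map(\partial\Delta^s,Z^s)$. For $s\ge1$ the nonempty fibres of this map are $s$-fold loop spaces. So the kernel of $\pi_1\Tot_s\to\pi_1\Tot_{s-1}$ is abelian at every base point.

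Now let $\Gamma$ be a perfect subgroup of a fundamental group of $\cE_X(m)$. Its image in $\pi_1\Tot_0$ is trivial by the first step. Images of perfect groups are perfect, so by induction its image in each $\pi_1\Tot_s$ is trivial. By the Milnor sequence, its image in $\pi_1\Map_\cD(X^m,X)$ lies in the abelian group $\lim^1_s\pi_2\Tot_s$, and so is trivial as well. By the fibre sequence in \ref{10_2}(1), $\Gamma$ then lies in the image of $\pi_2\Map_\cD(X^{\sqcup m},X)$. Thus $\Gamma$ is abelian, and therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4_2}(1)]
By \ref{10_2}(2) and \ref{3_1}, it suffices to show for each $\cC$ as above that $f$ induces an equivalence from the space of $\cP'$-algebras in $\cD$ to the space of $\cP$-algebras in $\cD$. This is a map over the space of objects of $\cD$. By \ref{10_2}(1), the induced map of fibres over $X$ is
$$\Map(\cP',\cE_X)\longrightarrow\Map(\cP,\cE_X).$$
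It is an equivalence by Lemmas \ref{10_3} and \ref{10_1}.
\end{proof}

\end{document}
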